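\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\title[A sharp lower bound for eigenvalues of $\mathfrak L$ operator]
{A sharp lower bound for Dirichlet eigenvalues\\ of $\mathfrak L$ operator on Self-Shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the first Dirichlet eigenvalue of the operator
$\fL=\Delta-\langle X,\nabla\,\cdot\,\rangle$ is at least $1$ on every domain of a
self-shrinker in $\R^{n+1}$ which is disjoint from some properly immersed self-shrinker.
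No embeddedness, symmetry or curvature bound is assumed. The constant $1$, which is the
eigenvalue of the coordinate functions, is optimal. If both self-shrinkers are proper,
it is attained only when the second one is a hyperplane. This is a sharp spectral form of
the Frankel property. It gives the Poincar\'e inequality predicted by Yau's conjecture for
self-shrinkers for all functions which are affine along the intersection with another
self-shrinker. The main step is to construct a function, lying between the distance from
one self-shrinker and half of this distance, which is a supersolution of $\fL+1$ on all
other self-shrinkers. We obtain corresponding theorems for arbitrary mean curvature flows
of hypersurfaces and for minimal hypersurfaces in the unit sphere.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Throughout this paper, hypersurfaces are smooth, connected, immersed and without boundary.
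A family of hypersurfaces $F(\cdot,t):M^n\to\R^{n+1}$ is a mean curvature flow if
\begin{equation}\label{mcf}
\frac{\partial F}{\partial t}=H,
\end{equation}
where $H$ is the mean curvature vector. A hypersurface $X:M^n\to\R^{n+1}$ is called a
self-shrinker if
\begin{equation}\label{shr}
H=-X^N,
\end{equation}
$X^N$ being the normal part of $X$. Self-shrinkers are the models for singularities of
\eqref{mcf}. Their natural Laplacian is the operator
\begin{equation}
\fL f=\Delta f-\langle X,\nabla f\rangle
\end{equation}
of Colding and Minicozzi \cite{CM1}, which is symmetric for the measure
$d\mu=e^{-\frac{|X|^2}{2}}dv$. The coordinate functions satisfy $\fL x_A=-x_A$.

\vskip2mm
\noindent
Using the coordinate functions to build trial functions, Cheng and Peng \cite{CP} proved
universal inequalities and upper bounds for eigenvalues of $\fL$, both for the closed problem
and for the Dirichlet problem. Lower bounds are less well understood. The main problem is the
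counterpart of Yau's conjecture \cite{Y} on embedded minimal hypersurfaces in spheres: the
first non-zero eigenvalue of a properly embedded self-shrinker should be $1$ (cf. Li and Zhao
\cite{LZ}). By the method of Choi and Wang \cite{CW}, Ding and Xin \cite{DX} obtained the lower
bound $\frac12$ in the compact case, and Brendle and Tsiamis \cite{BT} obtained it in the
non-compact case.

\vskip2mm
\noindent
A closely related subject is the Frankel property \cite{F}: two properly embedded
self-shrinkers must meet. See Impera, Pigola and Rimoldi \cite{IPR}, Colding and Minicozzi
\cite{CM2}, and Naff and Zhu \cite{NZ}. If one of them is a hyperplane, a sphere or a round
cylinder, then it is the zero set of a polynomial of degree at most two, and much more can be
deduced by applying $\fL$ to this polynomial (cf. Pigola and Rimoldi \cite{PR}, Cavalcante and
Espinar \cite{CE}). For a general self-shrinker there is no such polynomial.

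\vskip2mm
\noindent
In this paper we find a substitute for it, and we deduce a lower bound for Dirichlet
eigenvalues with the sharp constant $1$. For a non-empty open set $\Omega\subset M^n$, put
\begin{equation}
\lambda_1^D(\Omega)=\inf\left\{\frac{\int_\Omega|\nabla f|^2d\mu}{\int_\Omega f^2d\mu}\ :\
0\not\equiv f\in C_c^\infty(\Omega)\right\}.
\end{equation}
For a relatively compact domain with piecewise smooth boundary, this is the first eigenvalue
of the problem $\fL u=-\lambda u$ in $\Omega$, $u=0$ on $\partial\Omega$.

\begin{theorem}\label{main}
Let $X:M^n\to\R^{n+1}$ be a self-shrinker, not necessarily complete, and let
$X_0:M_0^n\to\R^{n+1}$ be a properly immersed self-shrinker. If $\Omega\subset M^n$ is a
non-empty open set with $X(\Omega)\cap X_0(M_0)=\emptyset$, then
\begin{equation}\label{bound}
\lambda_1^D(\Omega)\geq 1.
\end{equation}
Assume further that $X$ is proper. If $X_0(M_0)$ is not a hyperplane, then the inequality is
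strict. If it is a hyperplane, then equality holds for each component $\Omega$ of
$M\setminus X^{-1}(X_0(M_0))$.
\end{theorem}

\noindent
The inequality \eqref{bound} comes from the following comparison theorem.

\begin{theorem}\label{comp}
Let $X_0:M_0^n\to\R^{n+1}$ be a properly immersed self-shrinker, and let $d$ be the distance
from $K=X_0(M_0)$. There is a function $h\in C^{1,1}_{\rm loc}(\R^{n+1}\setminus K)$ with
$$
\frac d2\leq h\leq d
$$
such that, for every self-shrinker $X:M^n\to\R^{n+1}\setminus K$,
\begin{equation}\label{super}
\fL(h\circ X)\leq-h\circ X\quad\text{almost everywhere on } M^n.
\end{equation}
\end{theorem}

\begin{remark}
The distance $d$ itself does not satisfy \eqref{super}. If $K=S^n(\sqrt n)$ and $M$ is a flat
disk through the origin inside $K$, then $\fL d+d=\sqrt n-\frac{n-1}{|X|}$, which is positive
near $K$.
\end{remark}

\noindent
For the closed eigenvalue problem, and its analogue on non-compact self-shrinkers, we obtain:

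\begin{theorem}\label{closed}
Let $X:M^n\to\R^{n+1}$ and $X_0:M_0^n\to\R^{n+1}$ be properly immersed self-shrinkers, and put
$\Gamma=X^{-1}(X_0(M_0))$. Let $f$ be a smooth function on $M$ with
$f,|\nabla f|\in L^2(d\mu)$, and let $\bar f$ be its mean value for $d\mu$.
\begin{enumerate}
\item If $f=c+\langle b,X\rangle$ on $\Gamma$ for some $c\in\R$ and $b\in\R^{n+1}$, then
\begin{equation}\label{poincare}
\int_M|\nabla f|^2d\mu\geq\int_M(f-\bar f)^2d\mu.
\end{equation}
\item If $\fL f=-\lambda f$ with $\lambda<1$, then every nodal domain of $f$ meets $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{remark}
Yau's conjecture for self-shrinkers says that, when $M$ is embedded, \eqref{poincare} holds with
no condition along $\Gamma$. We do not prove this conjecture. Theorem {\rm\ref{closed}} shows
that, in a counterexample, each nodal domain of a first eigenfunction would have to meet every
properly immersed self-shrinker in $\R^{n+1}$.
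\end{remark}

\noindent
Taking $\Omega=M$ in Theorem \ref{main}, we get the Frankel property with only one of the two
self-shrinkers assumed to be proper.

\begin{corollary}\label{frankel}
A self-shrinker with $\lambda_1^D(M)<1$ meets every properly immersed self-shrinker. This
applies if $M$ is complete and its geodesic balls $B_r$ about some point satisfy
$$
\limsup_{r\to\infty}\frac1r\log\mu(B_r)<2.
$$
\end{corollary}

\noindent
The function $h$ is known in conformal geometry. Up to a constant factor, $1/h$ is the density
of the metric of Kulkarni and Pinkall \cite{KP} on $\R^{n+1}\setminus K$. Its $C^{1,1}$
regularity, its comparison with $d$ and its description by inversions are known (see \cite{KP}
and Herron, Ibragimov and Minda \cite{HIM}), and we reprove what we use. The new point is
\eqref{super}. To prove it, we move all the points at which a certain ball touches $K$
simultaneously, with velocities given by the gradient of a single quadratic polynomial.
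Touching balls and maximum principles with several points are familiar from the work of
Andrews \cite{A} and Brendle \cite{B}. Upper bounds for the Laplacian of $d$ along a second
minimal hypersurface or flow were recently given by Colding and Minicozzi \cite{CM3}. Distances
in conformally changed metrics were used for related purposes in \cite{NZ} and \cite{G}.

\vskip2mm
\noindent
Section 2 contains the construction of $h$. Theorem \ref{comp} is proved in section 3, and the
results on eigenvalues in section 4. In section 5 we treat general mean curvature flows and
minimal hypersurfaces in the unit sphere.

\section{Preliminaries}
\noindent
We write $D$ for the Euclidean gradient and identify tangent spaces of a hypersurface with
linear hyperplanes in $\R^{n+1}$. We begin with two standard facts. The Sobolev space $H^1$ is
taken with respect to $d\mu$, and $H^1_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in it.

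\begin{lemma}\label{sob}
Let $X:M^n\to\R^{n+1}$ be a properly immersed self-shrinker and let $\Omega\subset M$ be open.
Then the functions $c+\langle b,X\rangle$ belong to $H^1(M)$. Every continuous $f\in H^1(M)$
which vanishes outside $\Omega$ belongs to $H^1_0(\Omega)$. The inclusion
$H^1_0(\Omega)\subset L^2(d\mu)$ is compact.
\end{lemma}

\begin{proof}
The first claim holds since properly immersed self-shrinkers have at most Euclidean volume
growth \cite{DX}. For the second one, multiply $f$ by cut-off functions of $|X|$. Then replace
it by $\operatorname{sign}(f)(|f|-\varepsilon)_+$, which has compact support in $\Omega$, and
mollify. Finally, for $f\in C_c^\infty(M)$, the identity $\fL|X|^2=2(n-|X|^2)$ gives
$$
\int(|X|^2-n)f^2d\mu=2\int f\langle X,\nabla f\rangle d\mu
\leq\frac12\int|X|^2f^2d\mu+2\int|\nabla f|^2d\mu.
$$
Thus the $H^1$ norm controls $\int|X|^2f^2d\mu$, and compactness follows from properness and
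Rellich's theorem.
\end{proof}

\begin{lemma}\label{flat}
If $H$ vanishes on a set of positive measure in a properly immersed self-shrinker, then the
self-shrinker is a hyperplane through the origin.
\end{lemma}

\begin{proof}
Solutions of the elliptic equation \eqref{shr} are real analytic. Hence $H\equiv0$, and $X$ is
a tangent vector field. Let $A$ be the second fundamental form. Differentiating $X^N=0$, we get
$A(X,\cdot)=0$. Differentiating again and using the Codazzi equation, we get $\nabla_XA=-A$.
Along an integral curve of $-X$, $|X|$ is therefore proportional to $e^{-t}$ and $|A|$ to
$e^{t}$. The curve stays in a compact set, so $A=0$.
\end{proof}

\noindent
Let $\cQ$ be the $(n+3)$-dimensional space of polynomials on $\R^{n+1}$ of the form
$$
q(x)=c+\langle b,x\rangle-\frac a2|x|^2,
$$
and write $a=a(q)$. For $q,r\in\cQ$, we define
\begin{equation}\label{form}
[q,r]=\langle Dq(x),Dr(x)\rangle+a(q)r(x)+a(r)q(x).
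\end{equation}
The right hand side has zero gradient. Hence it does not depend on $x$, and we may evaluate it
at any convenient point. For a non-empty closed set $K\subset\R^{n+1}$ and $z\notin K$, we put
\begin{equation}\label{defh}
h(z)=h_K(z)=\sup\bigl\{q(z):\ q\in\cQ,\ [q,q]=1,\ a(q)\geq0,\ q\leq0\text{ on }K\bigr\}.
\end{equation}
For such a $q$, the set $\{q>0\}$ is a ball or a half-space disjoint from $K$.

\begin{proposition}\label{prep}
The function $h$ is continuous, and $\frac d2\leq h\leq d$, where $d=\dist(\cdot,K)$. For each
$z\notin K$, the supremum in \eqref{defh} is attained by some $q$. Moreover, there are distinct
points $x_1,\dots,x_k\in K$ with $q(x_j)=0$, and numbers $m_1,\dots,m_k>0$ and $m_0\geq0$, with
the following properties.
\begin{enumerate}
\item We have $k\geq1$ and $m_0a(q)=0$. If $m_0=0$, then $k\geq2$.
\item For every $r\in\cQ$,
\begin{equation}\label{rep}
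r(z)=\sum_{j=1}^km_jr(x_j)-m_0a(r)+h(z)[q,r].
\end{equation}
\item Let $z(s)$ and $x_j(s)$ be smooth curves in $\R^{n+1}$ with $z(0)=z$ and $x_j(0)=x_j$.
For small $|s|$ there is a smooth family $q_s\in\cQ$ with $q_0=q$ and
\begin{equation}\label{fam}
[q_s,q_s]=1,\qquad q_s(x_j(s))=0,\qquad m_0a(q_s)=0,
\end{equation}
such that $h_{K'}(z(s))\leq q_s(z(s))$ for every closed set $K'$ which contains all the
$x_j(s)$ and does not contain $z(s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $I_z(x)=\frac{x-z}{|x-z|^2}$ and $K_z=I_z(K)\cup\{0\}$. The set $K_z$ is compact. Let $R(z)$
be the radius of the smallest closed ball containing it. Since $K_z$ contains $0$ and the
maximum of $|w|$ on $K_z$ is $1/d(z)$, we have $\frac1{2d}\leq R\leq\frac1d$. The set $K_z$
depends continuously on $z$ in the Hausdorff distance, so $R$ is continuous.

For $r\in\cQ$, put
$$
r^z(w)=r(z)|w|^2+\langle Dr(z),w\rangle-\frac{a(r)}2 .
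$$
Taylor's formula at $z$ gives
\begin{equation}\label{inv}
r^z(I_z(x))=\frac{r(x)}{|x-z|^2},\qquad r^z(0)=-\frac{a(r)}2 .
\end{equation}
By \eqref{form} at $x=z$, the polynomials $q$ with $[q,q]=1$ and $q(z)>0$ correspond
bijectively to the balls $\bar B(o,\rho)$, $\rho>0$, through
\begin{equation}\label{ball}
q^z(w)=\frac{|w-o|^2-\rho^2}{2\rho}.
\end{equation}
Explicitly,
$$
q(z)=\frac1{2\rho},\qquad Dq(z)=-\frac o\rho,\qquad a(q)=\frac{\rho^2-|o|^2}{\rho}.
$$
By \eqref{inv}, the last two conditions in \eqref{defh} say that $K_z\subset\bar B(o,\rho)$.
Hence $h=\frac1{2R}$, and the supremum is attained by the polynomial $q$ of the smallest ball
$\bar B(o,R)$.

The center $o$ lies in the convex hull of $K_z\cap\partial B(o,R)$, since otherwise a small
translation would allow us to decrease the radius. By Carath\'eodory's theorem,
$$
o=\sum_jp_jw_j,\qquad p_j>0,\qquad\sum_jp_j=1,
$$
where the points $w_j\in K_z\cap\partial B(o,R)$ are affinely independent. There are at least
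two of them. We write the non-zero ones as $w_j=I_z(x_j)$, $1\leq j\leq k$. If $0$ occurs among
them, we call it $w_0$; otherwise we set $p_0=0$. Define
$$
m_j=\frac{2h(z)^2p_j}{|x_j-z|^2}\quad(1\leq j\leq k),\qquad m_0=h(z)^2p_0.
$$
Then $q(x_j)=0$ and (1) follow from \eqref{inv}. Since $\sum p_j|w_j|^2=|o|^2+R^2$, we have
\begin{align*}
\sum_jp_jr^z(w_j)&=(R^2+|o|^2)r(z)+\langle Dr(z),o\rangle-\frac{a(r)}2,\\
R\,[q,r]&=(R^2-|o|^2)r(z)-\langle Dr(z),o\rangle+\frac{a(r)}2 .
\end{align*}
Adding these equalities, dividing by $2R^2$ and using \eqref{inv}, we obtain \eqref{rep}.

For (3), let $w_j(s)=I_{z(s)}(x_j(s))$, and let $w_0(s)=0$ if $p_0>0$. For small $|s|$ these
points are affinely independent. Their affine hull contains a unique point $o(s)$ at a common
distance $\rho(s)$ from all of them. It depends smoothly on $s$, we have $o(0)=o$, and its
barycentric coordinates $p_j(s)$ are positive. For any point $o'$,
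$$
\sum_jp_j(s)|w_j(s)-o'|^2=\rho(s)^2+|o(s)-o'|^2 .
$$
Hence every ball containing the $w_j(s)$ has radius at least $\rho(s)$, and so
$h_{K'}(z(s))\leq\frac1{2\rho(s)}$. It remains to define $q_s$ by \eqref{ball}, with $z(s)$,
$o(s)$, $\rho(s)$ in place of $z$, $o$, $\rho$.
\end{proof}

\noindent
We record two cases of \eqref{rep}. Write $q=c+\langle b,x\rangle-\frac a2|x|^2$. Taking $r=1$,
we get
\begin{equation}\label{mass}
\sum_{j=1}^km_j=1-a\,h(z).
\end{equation}
Next, consider
\begin{equation}\label{qhat}
\hat q(x)=q(x)-\langle x,Dq(x)\rangle=c+\frac a2|x|^2 .
\end{equation}
Evaluating \eqref{form} at $x=0$, we find $[q,\hat q]=ac-ac=0$. Also
$m_0a(\hat q)=-m_0a=0$. Hence
\begin{equation}\label{drift}
h(z)-\langle z,Dq(z)\rangle=\hat q(z)=-\sum_{j=1}^km_j\langle x_j,Dq(x_j)\rangle .
\end{equation}

\section{A comparison theorem}
\noindent
In this section we estimate the second derivatives of $h$ and prove Theorem \ref{comp}. The
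equation \eqref{shr} is used only in the last step.

We fix a non-empty closed set $K$, a point $z\notin K$, and $q$, $x_j$, $m_j$ as in Proposition
\ref{prep}. We write $a=a(q)$ and $\nu_j=Dq(x_j)$. We assume that there is a hypersurface
$X_0:M_0^n\to\R^{n+1}$ such that
\begin{equation}\label{ass}
X_0(M_0)\subset K,\qquad x_j=X_0(y_j)\ \text{ for some } y_j\in M_0\quad(1\leq j\leq k).
\end{equation}
This is automatic if $K$ is the image of a proper immersion $X_0$. Let $H_0$ be the mean
curvature vector of $X_0$, and let $T_j$ be its tangent space at $y_j$. The function
$q\circ X_0$ attains its maximum $0$ at $y_j$, and $|\nu_j|^2=[q,q]=1$. Hence $\nu_j$ is a unit
normal to $T_j$, and the bilinear form $B_j=-\nabla^2(q\circ X_0)(y_j)$ on $T_j$ satisfies
\begin{equation}\label{B}
B_j\geq0,\qquad \tr B_j=na-\langle H_0(y_j),\nu_j\rangle .
\end{equation}

We now transport vectors from $z$ to the spaces $T_j$. Put
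$$
W=\{r\in\cQ:\ r(z)=r(x_1)=\dots=r(x_k)=0,\ m_0a(r)=0\}.
$$
By \eqref{rep}, $[q,r]=0$ for $r\in W$. Evaluating \eqref{form} at $z$ and at $x_j$, we obtain,
for $r,r'\in W$,
\begin{equation}\label{iso}
[r,r']=\langle Dr(z),Dr'(z)\rangle=\langle Dr(x_j),Dr'(x_j)\rangle,\qquad
\langle Dr(x_j),\nu_j\rangle=0 .
\end{equation}
The map $r\mapsto Dr(z)$ is injective on $W$. Indeed, an element of its kernel is a multiple of
$|x-z|^2$ which vanishes at $x_1$. Let $V\subset\R^{n+1}$ be the image of this map, and let
$\Pi$ be the orthogonal projection onto $V$. For $\xi\in\R^{n+1}$, let $r_\xi\in W$ be
determined by $Dr_\xi(z)=\Pi\xi$, and define
$$
P_j\xi=Dr_\xi(x_j).
$$
By \eqref{iso}, $P_j$ is a linear map from $\R^{n+1}$ into $T_j$, and
\begin{equation}\label{contr}
|P_j\xi|=|\Pi\xi|\leq|\xi| .
\end{equation}

\begin{proposition}\label{second}
Let $z(s)$ be a smooth curve with $z(0)=z$ and $z'(0)=\xi$, and let
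$\tau=(\tau_1,\dots,\tau_k)\in\R^k$. Near $s=0$ there is a smooth function
$\psi(s)\geq h(z(s))$ such that
$$
\psi(0)=h(z),\qquad\psi'(0)=\langle Dq(z),\xi\rangle,\qquad
\psi''(0)\leq\langle Dq(z),z''(0)\rangle+G(\xi,\tau),
$$
where
\begin{equation}\label{G}
G(\xi,\tau)=-a|\xi|^2+\sum_{j=1}^km_j\tau_j^2B_j(P_j\xi,P_j\xi)
+\frac{|\Pi\xi|^2}{h(z)}\Bigl(1-\sum_{j=1}^km_j\tau_j\Bigr)^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $x_j(s)$ be the image under $X_0$ of the geodesic through $y_j$ with velocity
$\tau_jP_j\xi$. Take $q_s$ from Proposition \ref{prep}, and put $\psi(s)=q_s(z(s))$. Then
$\psi(s)\geq h(z(s))$, with equality at $s=0$. Let $\dot q,\ddot q\in\cQ$ be the first and
second derivatives of $q_s$ at $s=0$.

Differentiating \eqref{fam} once and using $x_j'(0)\perp\nu_j$, we get
$$
[q,\dot q]=0,\qquad\dot q(x_j)=0,\qquad m_0a(\dot q)=0 .
$$
By \eqref{rep}, $\dot q(z)=0$. Hence $\psi'(0)=\langle Dq(z),\xi\rangle$ and $\dot q\in W$. Put
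$v=D\dot q(z)\in V$. From \eqref{iso}, we have
$$
[\dot q,\dot q]=|v|^2,\qquad
\langle D\dot q(x_j),P_j\xi\rangle=\langle v,\Pi\xi\rangle=\langle v,\xi\rangle .
$$
Differentiating \eqref{fam} twice, we therefore get $[q,\ddot q]=-|v|^2$, $m_0a(\ddot q)=0$ and
$$
\ddot q(x_j)=\tau_j^2B_j(P_j\xi,P_j\xi)-2\tau_j\langle v,\Pi\xi\rangle .
$$
We now compute $\ddot q(z)$ by \eqref{rep} and obtain
\begin{align*}
\psi''(0)&=\langle Dq(z),z''(0)\rangle-a|\xi|^2+2\langle v,\xi\rangle+\ddot q(z)\\
&=\langle Dq(z),z''(0)\rangle-a|\xi|^2+\sum_{j=1}^km_j\tau_j^2B_j(P_j\xi,P_j\xi)\\
&\qquad+2\Bigl(1-\sum_{j=1}^km_j\tau_j\Bigr)\langle v,\Pi\xi\rangle-h(z)|v|^2 .
\end{align*}
Completing the square in $v$ proves the proposition.
\end{proof}

\begin{proposition}\label{lap}
Let $X:M^n\to\R^{n+1}$ be a hypersurface with $X(p)=z$. Let $\varphi$ be a smooth function near
$p$ with $\varphi\leq h\circ X$ and $\varphi(p)=h(z)$. Then $\nabla\varphi(p)$ is the tangential
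part of $Dq(z)$ and, for any orthonormal basis $e_1,\dots,e_n$ of $T_pM$,
\begin{equation}\label{lapl}
\Delta\varphi(p)\leq\langle H(p),Dq(z)\rangle-\sum_{j=1}^km_j\langle H_0(y_j),\nu_j\rangle
-a^2h(z)\Bigl(n-\sum_{i=1}^n|\Pi e_i|^2\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
We apply Proposition \ref{second} to the geodesic of $M$ through $p$ with velocity $\xi$. This
gives the assertion on $\nabla\varphi$ and, for all $\tau$,
\begin{equation}\label{hess}
\nabla^2\varphi(\xi,\xi)\leq\langle A(\xi,\xi),Dq(z)\rangle+G(\xi,\tau),
\end{equation}
where $A$ is the vector valued second fundamental form of $M$ at $p$. For
$\tau=\mathbf 1=(1,\dots,1)$, the formula \eqref{mass} yields
\begin{equation}\label{G1}
G(\xi,\mathbf 1)=-a|\xi|^2+\sum_{j=1}^km_jB_j(P_j\xi,P_j\xi)+a^2h(z)|\Pi\xi|^2 .
\end{equation}
The restriction $L$ of $P_j$ to $T_pM$ satisfies $LL^*\leq I$ on $T_j$, by \eqref{contr}. Since
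$B_j\geq0$,
\begin{equation}\label{trace}
\sum_{i=1}^nB_j(P_je_i,P_je_i)=\tr(B_jLL^*)\leq\tr B_j .
\end{equation}
Summing \eqref{hess} over $\xi=e_1,\dots,e_n$ and using \eqref{B}, we get
\begin{align*}
\Delta\varphi(p)\leq{}&\langle H(p),Dq(z)\rangle-na
+\sum_{j=1}^km_j\bigl(na-\langle H_0(y_j),\nu_j\rangle\bigr)\\
&+a^2h(z)\sum_{i=1}^n|\Pi e_i|^2 .
\end{align*}
By \eqref{mass}, $-na+na\sum_jm_j=-na^2h(z)$, and \eqref{lapl} follows.
\end{proof}

\begin{lemma}\label{reg}
If \eqref{ass} holds for every $z\notin K$, then $h\in C^{1,1}_{\rm loc}(\R^{n+1}\setminus K)$.
\end{lemma}

\begin{proof}
Consider a straight line through $z$, parametrized by arc length. By Proposition \ref{second}
with $\tau=0$, the restriction of $h$ to this line is touched from above at $z$ by a smooth
function with second derivative at most $1/h(z)$. It is touched from below by $q$, whose second
derivative is $-a\geq-1/h(z)$, by \eqref{mass}. Thus, on a ball where $h\geq\delta>0$, the
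function $h-\frac{|x|^2}{2\delta}$ is concave and $h+\frac{|x|^2}{2\delta}$ is convex. This
implies the lemma.
\end{proof}

\vskip2mm
\noindent
{\it Proof of Theorem {\rm\ref{comp}}}.
Since $X_0$ is proper, $K$ is closed. We take $h=h_K$. By Proposition \ref{prep} and Lemma
\ref{reg}, only \eqref{super} remains to be proved. Let $\varphi$ be as in Proposition
\ref{lap}. The equation \eqref{shr} for $X$ and for $X_0$ gives
$$
\langle H(p),Dq(z)\rangle-\langle z,\nabla\varphi(p)\rangle=-\langle z,Dq(z)\rangle,\qquad
\langle H_0(y_j),\nu_j\rangle=-\langle x_j,\nu_j\rangle .
$$
Hence, from \eqref{lapl} and \eqref{drift},
\begin{equation}\label{final}
\begin{aligned}
(\fL\varphi+\varphi)(p)&\leq h(z)-\langle z,Dq(z)\rangle+\sum_{j=1}^km_j\langle x_j,\nu_j\rangle
-a^2h(z)\Bigl(n-\sum_{i=1}^n|\Pi e_i|^2\Bigr)\\
&=-a^2h(z)\Bigl(n-\sum_{i=1}^n|\Pi e_i|^2\Bigr)\leq0 .
\end{aligned}
\end{equation}
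The function $h\circ X$ is $C^{1,1}_{\rm loc}$, so it is twice differentiable at almost every
$p\in M$. At such a point, let $\varphi$ be its second order Taylor polynomial in normal
coordinates minus $\varepsilon\dist_M(p,\cdot)^2$. Letting $\varepsilon\to0$ in \eqref{final},
we obtain \eqref{super}.
\hfill$\square$

\section{Lower bounds for eigenvalues}
\noindent
In this section $K=X_0(M_0)$, and we also write $h$ for $h_K\circ X$.

\vskip2mm
\noindent
{\it Proof of Theorem {\rm\ref{main}}}.
The function $h$ is positive and $C^{1,1}_{\rm loc}$ on $\Omega$. For $f\in C_c^\infty(\Omega)$,
Theorem \ref{comp} and integration by parts give
\begin{equation}\label{picone}
\int_\Omega(|\nabla f|^2-f^2)d\mu\geq\int_\Omega\Bigl(|\nabla f|^2+\frac{f^2}h\fL h\Bigr)d\mu
=\int_\Omega h^2\Bigl|\nabla\frac fh\Bigr|^2d\mu\geq0 .
\end{equation}
This proves \eqref{bound}.

From now on $X$ is proper. Suppose first that $K$ is a hyperplane. It passes through the origin
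by \eqref{shr}, so $K=e^\perp$ for a unit vector $e$. Let $\Omega$ be a component of
$M\setminus X^{-1}(K)$. By Lemma \ref{sob}, the restriction of $\langle e,X\rangle$ to $\Omega$
belongs to $H^1_0(\Omega)$. It solves $\fL u=-u$, and so $\lambda_1^D(\Omega)=1$.

Conversely, suppose that $\lambda_1^D(\Omega)=1$. We shall show that $K$ is a hyperplane. By
Lemma \ref{sob}, the infimum is attained by a non-zero $u\in H^1_0(\Omega)$, which is a smooth
solution of $\fL u=-u$ in $\Omega$. Applying \eqref{picone} to functions converging to $u$ in
$H^1$, we see that $u/h$ is locally constant. Hence there is a component $\Omega_1$ of $\Omega$
on which $h$ is smooth and $\fL h=-h$.

Let $p\in\Omega_1$ and $z=X(p)$. We use the notation of section 3, with $\varphi=h$. Every
inequality leading to \eqref{final} is now an equality, for every choice of $e_1,\dots,e_n$.
Thus equality holds in \eqref{trace}, and
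\begin{equation}\label{e1}
a\Bigl(n-\sum_{i=1}^n|\Pi e_i|^2\Bigr)=0,
\end{equation}
\begin{equation}\label{e2}
\nabla^2h(\xi,\xi)=\langle A(\xi,\xi),Dq(z)\rangle+G(\xi,\mathbf 1)\qquad(\xi\in T_pM).
\end{equation}
Comparing \eqref{e2} with \eqref{hess}, we see that $G(\xi,\cdot)$ has a minimum at
$\tau=\mathbf 1$. Differentiating \eqref{G} in $\tau_j$ and using \eqref{mass}, we get
\begin{equation}\label{e3}
B_j(P_j\xi,P_j\xi)=a|\Pi\xi|^2\qquad(\xi\in T_pM).
\end{equation}
Equality in \eqref{trace}, together with \eqref{e1} and \eqref{e3}, gives $\tr B_j=na$. By
\eqref{B} and \eqref{shr},
\begin{equation}\label{e4}
H_0(y_j)=0,\qquad\langle x_j,\nu_j\rangle=0\qquad(1\leq j\leq k).
\end{equation}
By \eqref{qhat} and \eqref{drift}, it follows that $\hat q\in W$.

\vskip2mm
\noindent
{\it Case 1: $a=0$ for some $p\in\Omega_1$.}
Then $q(x)=\langle\nu_1,x-x_1\rangle=\langle\nu_1,x\rangle$. On $M_0$ we have $q\leq0$ and
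$\fL q=-q\geq0$, and $q$ vanishes at $y_1$. By the strong maximum principle,
$K\subset\nu_1^\perp$. Being open and closed in this hyperplane, $K$ is equal to it.

\vskip2mm
\noindent
{\it Case 2: $a>0$ for all $p\in\Omega_1$.}
Then $m_0=0$ and $k\geq2$. By \eqref{e1}, $T_pM\subset V$, so $\dim W\geq n$. Evaluations at
three distinct points are linearly independent on $\cQ$, because no three points of the
paraboloid $\{(x,|x|^2)\}$ are collinear. Since $\dim\cQ=n+3$, we conclude that
\begin{equation}\label{e5}
W=\{r\in\cQ:\ r(z)=r(x_1)=r(x_2)=0\},\qquad V=T_pM .
\end{equation}
From $\hat q=c+\frac a2|x|^2\in W$ we obtain
\begin{equation}\label{e6}
|x_1|=|x_2|=|z|,\qquad az=D\hat q(z)\in T_pM .
\end{equation}
In particular, $H=0$ on $\Omega_1$. By Lemma \ref{flat}, $X(M)=e^\perp$ for a unit vector $e$.
Now \eqref{e2}, \eqref{G1}, \eqref{e3} and \eqref{mass} give
$$
\nabla^2h(\xi,\xi)=\bigl(-a+a(1-ah)+a^2h\bigr)|\xi|^2=0 .
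$$
Hence $\nabla h$ is a constant vector $v\in e^\perp$ on $\Omega_1$. Since $\hat q(z)=0$ and $z$
is tangent to $M$,
\begin{equation}\label{e7}
\langle v,z\rangle=\langle Dq(z),z\rangle=h(z)>0 .
\end{equation}
Let $E$ be the plane spanned by $e$ and $v$, and let $\pi$ be the orthogonal projection onto
$E$. They do not depend on $p$.

If $\eta$ is orthogonal to $x_1-z$ and $x_2-z$, then $r(x)=\langle\eta,x-z\rangle$ belongs to
$W$, by \eqref{e5}. Hence $\eta\in V=e^\perp$ and
$\langle\eta,v\rangle=\langle\eta,Dq(z)\rangle=[q,r]=0$. Therefore $E$ is contained in the span
of $x_1-z$ and $x_2-z$, and so it is equal to this span. In particular, $x_1-z\in E$. Together
with \eqref{e6}, this gives
$$
z-\pi z=x_1-\pi x_1,\qquad|\pi z|=|\pi x_1| .
$$
Since $z\perp e$, \eqref{e7} shows that $\pi z$ is a positive multiple of $v$. Thus
$z=\Phi(x_1)$, where
$$
\Phi(x)=x-\pi x+|\pi x|\frac v{|v|}
$$
is a Lipschitz map which does not depend on $p$. By \eqref{e4}, the open subset $X(\Omega_1)$ of
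$e^\perp$ is contained in $\Phi\bigl(X_0(\{H_0=0\})\bigr)$. Hence $\{H_0=0\}$ has positive
measure in $M_0$. By Lemma \ref{flat}, $K$ is a hyperplane.
\hfill$\square$

\vskip2mm
\noindent
{\it Proof of Theorem {\rm\ref{closed}}}.
For $f_1,f_2\in H^1(M)$, put
$$
Q(f_1,f_2)=\int_M\bigl(\langle\nabla f_1,\nabla f_2\rangle-f_1f_2\bigr)d\mu .
$$
Let $\ell=\langle b,X\rangle$. Since $\fL\ell=-\ell$ and $C_c^\infty(M)$ is dense in $H^1(M)$,
we have $Q(\ell,\cdot)=0$. In the situation of (1), $g=f-c-\ell$ belongs to
$H^1_0(M\setminus\Gamma)$ by Lemma \ref{sob}. Theorem \ref{main} gives
$Q(f-c,f-c)=Q(g,g)\geq0$. Hence
$$
\int_M|\nabla f|^2d\mu\geq\int_M(f-c)^2d\mu\geq\int_M(f-\bar f)^2d\mu .
$$
In the situation of (2), let $\Omega$ be a nodal domain of $f$. By Lemma \ref{sob}, the
restriction of $f$ to $\Omega$ belongs to $H^1_0(\Omega)$, so that
$\lambda_1^D(\Omega)\leq\lambda<1$. By Theorem \ref{main}, $\Omega$ meets $\Gamma$.
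\hfill$\square$

\vskip2mm
\noindent
{\it Proof of Corollary {\rm\ref{frankel}}}.
The first assertion is Theorem \ref{main} with $\Omega=M$. For the second one, we use a
standard trial function. Choose $0<\alpha<1$ such that $2\alpha$ is larger than the upper limit
in the statement, and let $\rho$ be the intrinsic distance from the center of the balls. Then
$f=e^{-\alpha\rho}$ is in $L^2(d\mu)$, and $|\nabla f|=\alpha f$ almost everywhere. Since $M$ is
complete, $f\in H^1_0(M)$. Hence $\lambda_1^D(M)\leq\alpha^2<1$.
\hfill$\square$

\section{Mean curvature flows and minimal hypersurfaces in spheres}
\noindent
Proposition \ref{lap} holds for arbitrary hypersurfaces, and we give two more applications of
it. The first one says that, up to a factor $2$, the distance from one mean curvature flow is a
supersolution of the heat equation along any other.

\begin{theorem}\label{flow}
Let $F_0:M_0^n\times[0,T]\to\R^{n+1}$ and $F:M^n\times[0,T]\to\R^{n+1}$ be smooth solutions of
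\eqref{mcf}, where $F_0$ is a proper map. Put $K_t=F_0(M_0,t)$, and assume that
$d(p,t)=\dist(F(p,t),K_t)$ is positive everywhere. Then $\tilde h(p,t)=h_{K_t}(F(p,t))$
satisfies
\begin{equation}\label{heat}
\frac d2\leq\tilde h\leq d,\qquad\frac{\partial\tilde h}{\partial t}\geq\Delta\tilde h,
\end{equation}
the latter in the viscosity sense. Consequently, if $\Omega\subset M$ is a relatively compact
domain and $u$ is a solution of $\partial_tu=\Delta u$ on $\Omega\times(0,T]$, continuous on
$\bar\Omega\times[0,T]$, with $u\leq d$ on the parabolic boundary, then $u\leq2d$ on
$\bar\Omega\times[0,T]$.
\end{theorem}

\begin{proof}
Since $F_0$ is continuous and proper, the compact set $I_z(K_t)\cup\{0\}$ depends continuously
on $(z,t)$ as long as $z\notin K_t$. Hence $\tilde h$ is continuous. Its bounds are those of
Proposition \ref{prep}.

Let $t>0$, and let $\varphi$ be a smooth function such that $\varphi\leq\tilde h$ near $(p,t)$
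at times not exceeding $t$, with equality at $(p,t)$. We use the notation of section 3 for
$K=K_t$ and $z=F(p,t)$. Apply Proposition \ref{prep} (3) to the curves $z(s)=F(p,t+s)$ and
$x_j(s)=F_0(y_j,t+s)$, with $K'=K_{t+s}$. For small $s\leq0$ we have
$\varphi(p,t+s)\leq q_s(z(s))$, with equality at $s=0$. Therefore
$$
\frac{\partial\varphi}{\partial t}(p,t)\geq\langle H(p,t),Dq(z)\rangle+\dot q(z).
$$
Differentiating \eqref{fam}, we get $[q,\dot q]=0$, $m_0a(\dot q)=0$ and
$\dot q(x_j)=-\langle H_0(y_j,t),\nu_j\rangle$. By \eqref{rep} and \eqref{lapl},
$$
\frac{\partial\varphi}{\partial t}(p,t)\geq\langle H(p,t),Dq(z)\rangle
-\sum_{j=1}^km_j\langle H_0(y_j,t),\nu_j\rangle\geq\Delta\varphi(p,t).
$$
This proves \eqref{heat}. It also shows that, for $\varepsilon>0$, the minimum of
$\tilde h-\frac u2+\varepsilon t$ over $\bar\Omega\times[0,T]$ is attained on the parabolic
boundary, where this function is non-negative. Letting $\varepsilon\to0$, we obtain
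$u\leq2\tilde h\leq2d$.
\end{proof}

\noindent
The second application is to the setting of Yau's original conjecture, in which the coordinate
functions have the eigenvalue $n$.

\begin{theorem}\label{sphere}
Let $Y:N^n\to S^{n+1}(1)$ and $Y_0:N_0^n\to S^{n+1}(1)$ be minimal hypersurfaces, with $N_0$
compact. If $\Omega\subset N$ is open and $Y(\Omega)\cap Y_0(N_0)=\emptyset$, then
$$
\int_\Omega|\nabla f|^2dv\geq n\int_\Omega f^2dv\qquad\text{for all } f\in C_c^\infty(\Omega).
$$
\end{theorem}

\begin{remark}
The constant $n$ is optimal. It is the first Dirichlet eigenvalue of every domain cut out of a
compact minimal hypersurface by a great hypersphere.
\end{remark}

\begin{proof}
By the computation in \eqref{picone}, it suffices to find a positive
$g\in C^{1,1}_{\rm loc}(\Omega)$ with $\Delta g+ng\leq0$ almost everywhere. If $Y_0(N_0)$ is a
great hypersphere with pole $e$, we take $g=|\langle e,Y\rangle|$.

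Otherwise, let $K\subset\R^{n+2}$ be the closed cone over $Y_0(N_0)$. We apply sections 2 and 3
with $n+1$ in place of $n$. We claim that no polynomial $q$ admitted in \eqref{defh} vanishes at
the origin. Indeed, such a polynomial would be $\langle b,x\rangle-\frac a2|x|^2$ with $|b|=1$.
From $q(\rho Y_0)\leq0$ for small $\rho>0$, we would get $\langle b,Y_0\rangle\leq0$. But
$\Delta\langle b,Y_0\rangle=-n\langle b,Y_0\rangle$, so this function has integral zero. Hence it
would vanish, and $Y_0(N_0)$ would be a great hypersphere.

Thus the points $x_j$ are never the vertex, and \eqref{ass} holds for the minimal immersion
$(\rho,y)\mapsto\rho Y_0(y)$, $\rho>0$. The cone $C$ given by $(\rho,p)\mapsto\rho Y(p)$,
$\rho>0$, $p\in\Omega$, is also minimal, and it is disjoint from $K$. By Lemma \ref{reg} and
Proposition \ref{lap}, the function $h=h_K$ is $C^{1,1}_{\rm loc}$ on $C$, and
$\Delta_Ch\leq0$ almost everywhere. If $q$ is admitted in \eqref{defh}, then so is
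$\rho\,q(\cdot/\rho)$. Hence $h$ is homogeneous of degree one. With $g=h\circ Y$, we conclude
that
$$
\frac1\rho(\Delta g+ng)=\Delta_C(\rho g)\leq0
$$
almost everywhere.
\end{proof}

\end{document}
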